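# A $q$-BRION FORMULA FOR ALL RATIONAL POLYHEDRA

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove a Brion-type formula for the $q$-weighted lattice point enumerator of Anderson and Shah, valid for every rational polyhedron without lines. Its terms form a finitely additive measure on the normal space, so the normal fan may be replaced by any subdivision into cones generated by facet normals. We determine all linear relations among these terms, and find their limits at $q=1$ away from the walls. The formula stated by Anderson and Shah for smooth polytopes omits some terms, and we show that it holds exactly for products of simplices.

## 1. INTRODUCTION

Brion's theorem [Br88] recovers the lattice points of a rational polytope from its tangent cones: each cone has a rational generating function, and these add up to the generating function of the polytope. Anderson and Shah [AS23] proposed a $q$-analogue in which a lattice point is weighted according to its distances from the facets. Write $(z;q)_d=\prod_{k=0}^{d-1}(1-zq^k)$, and assume $0<|q|<1$. For the interval $[0,k]$, their identity reads

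$$\sum_{u=0}^k\frac{x^u}{(q;q)_u(q;q)_{k-u}}=\frac1{(q;q)_\infty}\sum_{d\geq0}\frac{q^{kd}}{(q^{-1};q^{-1})_d}\left(\frac{1}{(xq^{-d};q)_\infty}+\frac{x^k}{(x^{-1}q^{-d};q)_\infty}\right).\tag{$*$}$$

Unlike the classical formula, $(*)$ remains true for every negative $k$, when the left side is an empty sum.

In this article we extend $(*)$, together with this property, to arbitrary polyhedra. Let $M$ be a lattice of rank $n\ge1$ with dual $N$, and let $T=\mathrm{Hom}(M,\mathbb C^*)$. Fix $v_1,\dots,v_r\in N$ spanning $N_{\mathbb R}$, and fix $a\in\mathbb Z^r$. Put

$$\ell_i(u)=\langle u,v_i\rangle+a_i,\qquad P=\{u\in M_{\mathbb R}\mid \ell_i(u)\ge0\text{ for all }i\}.$$

Every rational polyhedron without lines has this form. The $v_i$ need not be primitive, and the inequalities may be redundant. The enumerator of [AS23] is

$$F(x)=\sum_{u\in P\cap M}\frac{x^u}{(q;q)_{\ell_1(u)}\cdots(q;q)_{\ell_r(u)}},\qquad x\in T.$$

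If $\sum v_i=0$ and $|a|=\sum a_i\ge 0$, then $(q;q)_{|a|}F$ has $q$-multinomial coefficients.

For $J\subseteq[r]=\{1,\dots,r\}$, let $\sigma_J$ be the cone generated by $\{v_j\}_{j\in J}$, and let $C_J=\{u\mid\ell_j(u)\ge0\text{ for }j\in J\}$. When $J$ is the set $I(p)=\{i\mid\ell_i(p)=0\}$ for a vertex $p$, these are the normal and tangent cones at $p$. Let $S_Q$ be the rational generating function of the lattice points in a polyhedron $Q$. With $v(m)=\sum m_iv_i$ and $(xq^\nu)^u=x^uq^{\langle u,\nu\rangle}$, define

$$\Phi(Q)=\frac1{(q;q)_\infty^r}\sum_{m\in\mathbb Z_{\ge0}^r}\frac{q^{a\cdot m}\,S_Q(xq^{v(m)})}{\prod_i(q^{-1};q^{-1})_{m_i}},\qquad \Phi_J=\Phi(C_J).\tag{1}$$

Let $\mathcal E$ be the finite set of primitive $w\in M$ such that $w^\perp$ is spanned by some of the $v_i$. The series $\Phi_J$ converge on the connected dense open set

$$U=\{x\in T\mid x^w\notin q^{\mathbb Z}\text{ for all }w\in\mathcal E\},$$

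and our identities hold there. A *subdivision* of a cone will mean an expression of it as a union of $n$-dimensional cones $\sigma_J$ with disjoint interiors.

**Theorem 1.** *Suppose the $v_i$ generate $N_{\mathbb R}$ as a cone, so that $P$ is a polytope.*

(a) *If $P$ is nonempty, then $F=\sum_p\Phi_{I(p)}$, the sum over its vertices.*

(b) *The function $\Phi_J$ depends on $J$ only through $\sigma_J$. For every $a\in\mathbb Z^r$ and every subdivision $N_{\mathbb R}=\sigma_{J_1}\cup\dots\cup\sigma_{J_k}$, we have $F=\Phi_{J_1}+\dots+\Phi_{J_k}$.*

(c) *If $P$ contains a lattice point and the $c_J$ are complex numbers, then $F=\sum c_J\Phi_J$ if and only if $\sum c_J1_{\sigma_J}=1$ almost everywhere.*

The polytope need not be smooth, simple, integral or radially symmetric. No auxiliary choice enters (a), whereas [AS23, Remark 4.5] treats singular polytopes by adding inequalities, which changes the weights. The subdivision in (b) need not be related to the normal fan of $P$, or even be a fan. In toric terms, the divisor need not be nef and the variety need not be projective. Unbounded polyhedra are covered by Theorem 3.5 and Corollary 5.3.

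Each $\Phi_J$ is a finite sum of explicit $q$-hypergeometric series (Proposition 4.1). For example, let $P$ be a smooth polytope with primitive facet normals $v_i$, and let $\{u_i(p)\}$ be the basis dual to $\{v_i\}_{i\in I(p)}$. Set

$$A=\Big\{d\in\mathbb Z^r\ \Big|\ \sum d_iv_i=0\Big\},\qquad A_p=\{d\in A\mid d_j\ge0\text{ for }j\notin I(p)\}.$$

Then (a) becomes

$$F=\frac1{(q;q)_\infty^{r-n}}\sum_p\sum_{d\in A_p}\frac{x^p\,q^{a\cdot d}}{\prod_{j\notin I(p)}(q^{-1};q^{-1})_{d_j}\prod_{i\in I(p)}(x^{u_i(p)}q^{-d_i};q)_\infty}.\tag{2}$$

Theorems 1 and 4.4 of [AS23] assert (2) with $A_p$ replaced by the smaller set $A_+=A\cap\mathbb Z^r_{\ge0}$ of nef curve classes. The omitted terms do not cancel.

**Theorem 2.** *For a smooth polytope $P$, formula (2) holds with $A_+$ in place of $A_p$ if and only if $P$ is lattice-equivalent to a product of dilated standard simplices. This is so whether the identity is read analytically or in $\mathbb Q(x)[[q]]$.*

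The inner sums in (2) are, up to normalization, fixed-point components of Givental's $K$-theoretic $I$-function [G15]. For projective spaces, $F$ was studied through quasimap spaces by Gerasimov, Lebedev and Oblezin [GLO08]. Milanov and Roquefeuil [MR21] proved a formula for $F(1)$ for toric Fano manifolds of Picard rank two, as a $q$-analogue of a theorem of Iritani [I09]. Corollary 4.2 extends their formula to all smooth complete toric varieties.

Expanding one quantity in several chambers is a familiar device in gauge theory [BDP14], and Aleshkin and Liu [AL22] prove $K$-theoretic wall-crossing formulas for quotients by $\mathbb C^*$. For unweighted counts, the formula of a chamber holds slightly beyond that chamber [SV03]. Different weighted counts appear in [Ch16, FM16]. Our proofs combine Euler's identities with the valuation approach to Brion's theorem, due to Lawrence and to Khovanskii and Pukhlikov (see [Ba02]).

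Anderson and Shah found it surprising that their formula should have a limit at $q=1$, where its terms are highly singular. Our last result shows that on a large region the limit exists term by term, and a single vertex carries all of it. Define $\xi=\xi(x)\in N_{\mathbb R}$ by $|x^u|=e^{-\langle u,\xi\rangle}$. Fix a Euclidean norm on $N_{\mathbb R}$, and put $\kappa=\sum\|v_i\|^2$ and $R=4\sqrt{r\kappa}$.

**Theorem 3.** *Suppose $\sum v_i=0$, $|a|\ge0$ and $\dim\sigma_J=n$. Let $x\in T$ satisfy $x^w\notin\mathbb R_{>0}$ for all $w\in\mathcal E$, and $\operatorname{dist}(\xi,\partial\sigma_J)>R$. Then*

$$\lim_{q\to1^-}(q;q)_{|a|}\,\Phi_J(x)=1_{\sigma_J}(\xi)\sum_{u\in P\cap M}\binom{|a|}{\ell_1(u),\dots,\ell_r(u)}x^u.$$

The distance condition cannot be dropped (Example 5.4), although we do not determine the exact region of convergence in general. Section 7 gives a deformation which interpolates between Theorem 1(a) and Brion's formula.

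## 2. CONES AND GENERATING FUNCTIONS

We begin with conventions and two lemmas on cones. For background, see [Ba02].

Call $g\colon M\to\mathbb C$ *summable* if $D\cdot\sum g(u)x^u$ is a Laurent polynomial $L$ for some nonzero Laurent polynomial $D$. The quotient $L/D$ is independent of $D$ and linear in $g$. For a rational polyhedron $Q$, the indicator function of $Q\cap M$ is summable, and $S_Q$ is the resulting rational function.

If $Q$ contains a line, then $Q\cap M$ is invariant under a nonzero translation, so $S_Q=0$. Otherwise one can take $D=\prod(1-x^w)$, where $w$ runs over the primitive generators of the extreme rays of the recession cone. In that case $S_Q$ agrees with $\sum_{u\in Q\cap M}x^u$ wherever this series converges absolutely.

Call $Q$ *admissible* if it is defined by inequalities $\pm\ell_i\ge k$ with $k\in\mathbb Z$. The vectors $w$ above then belong to $\mathcal E$. To control the denominators we use

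$$\delta(x)=\inf_{w\in\mathcal E,\ k\in\mathbb Z}\frac{|1-x^wq^k|}{\max(1,|x^wq^k|)}\le1 .$$

This function is bounded away from zero on compact subsets of $U$, and $\delta(xq^\nu)=\delta(x)$ for $\nu\in N$.

Write $\Gamma=\sigma_{[r]}$. We call $I\subseteq[r]$ a *basis* if $\{v_i\}_{i\in I}$ is a basis of $N_{\mathbb R}$.

**Lemma 2.1.** *Suppose $\dim\sigma_J=n$. Then $\sigma_J$ has a subdivision into cones $\sigma_I$ with $I\subseteq J$ a basis, and $\sigma_J$ occurs in some subdivision of $\Gamma$.*

*Proof.* For $b\in\mathbb R_{\ge0}^J$, the normal cones at the vertices of $\{u\mid\langle u,v_j\rangle\ge-b_j,\ j\in J\}$ subdivide $\sigma_J$. They come from bases when $b$ is generic. For the second claim, use all $r$ inequalities, with $b_j=0$ for $j\in J$ and $b_j=1$ otherwise. The origin is then a vertex with normal cone $\sigma_J$. $\square$

The next lemma is a form of the standard fact that polarity is a valuation.

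**Lemma 2.2.** *Suppose $\sum c_J1_{\sigma_J}=0$ almost everywhere. There are numbers $c'_J$, with $c'_J=c_J$ whenever $\dim\sigma_J=n$, such that $\sum c'_J1_{\sigma_J^\vee}=0$ everywhere on $M_{\mathbb R}$.*

*Proof.* We may discard the cones of dimension less than $n$. Choose $\zeta\in N_{\mathbb R}$ outside the hyperplanes $w^\perp$, $w\in\mathcal E$. Let $\sigma_J^\zeta$ be the set of $\nu$ such that $\nu+s\zeta\in\sigma_J$ for all small $s>0$. The function $\sum c_J1_{\sigma_J}$ is locally constant off the hyperplanes, so it vanishes there. Hence $\sum c_J1_{\sigma_J^\zeta}=0$ everywhere.

The set $\sigma_J^\zeta$ is $\sigma_J$ with some facets removed, and each face of $\sigma_J$ has the form $\sigma_K$. Inclusion–exclusion therefore gives an exact relation $\sum c'_J1_{\sigma_J}=0$, in which only the coefficients of lower-dimensional cones have changed.

Evaluating at the origin gives $\sum c'_J=0$. Given $\eta\in M_{\mathbb R}$, restrict the relation to $\{\langle\eta,\cdot\rangle=-1\}$ and apply the Euler valuation, which equals $1$ on every nonempty closed convex polyhedron. This gives $\sum_{J:\,\eta\notin\sigma_J^\vee}c'_J=0$. Subtracting the two equations proves the lemma. $\square$

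## 3. A FINITELY ADDITIVE MEASURE ON THE NORMAL SPACE

We now prove parts (a) and (b) of Theorem 1. Since $(q^{-1};q^{-1})_k=(-1)^kq^{-k(k+1)/2}(q;q)_k$, Euler's identities [GR04, §1.3] can be written

$$\sum_{k\ge0}\frac{z^k}{(q^{-1};q^{-1})_k}=(qz;q)_\infty\quad(z\in\mathbb C),\qquad\sum_{k\ge0}\frac{z^k}{(q;q)_k}=\frac1{(z;q)_\infty}\quad(|z|<1).\tag{3}$$

**Lemma 3.1.** *For admissible $Q$, the series (1) converges absolutely and locally uniformly on $U$. It depends linearly on the indicator function of $Q\cap M$, and it vanishes if $Q$ contains a line.*

*Proof.* At $xq^{v(m)}$, each factor in the denominator of $S_Q$ has modulus at least $\delta(x)$, and the numerator grows at most exponentially in $m$. On the other hand, $\prod_i(q^{-1};q^{-1})_{m_i}^{-1}=O(|q|^{\sum m_i^2/2})$. This proves convergence. The other assertions follow from those for $S_Q$. $\square$

**Lemma 3.2.** *If $x\in U$ and $\xi(x)$ lies in the interior of $\Gamma$, then $F(x)=\Phi(P)$.*

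*Proof.* If $P$ is nonempty its recession cone is $\Gamma^\vee$, so $\sum_{u\in P\cap M}|x^u|$ converges. We have

$$q^{a\cdot m}(xq^{v(m)})^u=x^uq^{\sum m_i\ell_i(u)},$$

and the exponent of $q$ is nonnegative for $u\in P$. Thus (1) is an absolutely convergent sum over $m$ and $u$. Summing first over $m$ by (3), we find that the coefficient of $x^u$ is

$$\prod_i\frac{(q^{\ell_i(u)+1};q)_\infty}{(q;q)_\infty}=\prod_i\frac1{(q;q)_{\ell_i(u)}}.\qquad\square$$

When $P$ is unbounded, we write $F$ also for the analytic continuation $\Phi(P)=\Phi_{[r]}$. The next lemma has no counterpart for unweighted counts.

**Lemma 3.3.** *If $Q$ is admissible and some $\ell_i$ is a negative integer constant on $Q$, then $\Phi(Q)=0$.*

*Proof.* Suppose $\ell_i=-k$ on $Q$. Then $S_Q(xs^{v_i})=s^{-k-a_i}S_Q(x)$ for $s\in\mathbb C^*$. The sum over $m_i$ in (1) therefore factors out, and by (3) it equals

$$\sum_{m_i\ge0}\frac{q^{-km_i}}{(q^{-1};q^{-1})_{m_i}}=(q^{1-k};q)_\infty=0.\qquad\square$$

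As in the computation of the cohomology of toric line bundles, we sort lattice points by the signs of the $\ell_i$. For $K\subseteq[r]$ and $\eta\in M_{\mathbb R}$, put

$$Q_K=\{u\mid\ell_i(u)\le-1\text{ for }i\in K,\ \ \ell_i(u)\ge0\text{ for }i\notin K\},\qquad K(\eta)=\{i\mid\langle\eta,v_i\rangle<0\}.$$

**Proposition 3.4.** *If $\Phi(Q_K)\ne0$, then $K=K(\eta)$ for some $\eta\in M_{\mathbb R}$.*

*Proof.* Let $i\in K$. If $\ell_i$ were bounded below on $Q_K$, the lattice points of $Q_K$ would be partitioned among finitely many slices $Q_K\cap\{\ell_i=-k\}$ with $k\ge1$. Lemma 3.3 would then give $\Phi(Q_K)=0$. So the recession cone of $Q_K$ contains a vector $\eta_i$ with $\langle\eta_i,v_i\rangle<0$.

Every vector in this recession cone pairs nonpositively with $v_j$ for $j\in K$, and nonnegatively for $j\notin K$. Hence $\eta=\sum_{i\in K}\eta_i$ has $K(\eta)=K$. For $K=\emptyset$, take $\eta=0$. $\square$

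We can now prove the general form of the formula.

**Theorem 3.5.** *Let $v_1,\dots,v_r$ span $N_{\mathbb R}$, and let $a\in\mathbb Z^r$ be arbitrary. If $\sum c_J1_{\sigma_J}=0$ almost everywhere, then $\sum c_J\Phi_J=0$. In particular, $\Phi_J$ depends only on $\sigma_J$, and*

$$F=\Phi_{J_1}+\dots+\Phi_{J_k}$$

*for every subdivision $\Gamma=\sigma_{J_1}\cup\dots\cup\sigma_{J_k}$.*

*Proof.* If $\dim\sigma_J<n$, then $C_J$ is empty or contains a line, so $\Phi_J=0$. We may therefore replace the $c_J$ by the numbers $c'_J$ of Lemma 2.2. The lattice points of $C_J$ are partitioned among the $Q_K$ with $K\cap J=\emptyset$, so

$$\sum_Jc'_J\Phi_J=\sum_K\Phi(Q_K)\sum_{J:\,J\cap K=\emptyset}c'_J .$$

By Proposition 3.4, only sets $K=K(\eta)$ contribute. For such a set, $J\cap K=\emptyset$ means exactly that $\eta\in\sigma_J^\vee$, so the inner sum vanishes by Lemma 2.2. The last assertion follows because $F=\Phi_{[r]}$. $\square$

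If $P$ is nonempty, the normal cones at its vertices subdivide $\Gamma$. So $F=\sum_p\Phi_{I(p)}$, whether or not $P$ is bounded. This proves Theorem 1(a), Theorem 1(b), and the "if" part of Theorem 1(c).

## 4. SIMPLICIAL CONES AND TORIC $q$-HYPERGEOMETRIC SERIES

By Lemma 2.1 and Theorem 3.5, every $\Phi_J$ is a sum of terms $\Phi_I$ with $I$ a basis. We evaluate these next.

Fix a basis $I$ and a branch of $\log q$. Let $\mu$ be the index in $N$ of the lattice generated by $\{v_i\}_{i\in I}$, and let $u_i\in M_{\mathbb Q}$ be the dual basis. Put

$$A_I=\Big\{d\in\mathbb Q^r\ \Big|\ \sum d_iv_i=0,\ \ d_j\in\mathbb Z_{\ge0}\text{ for }j\notin I\Big\}.$$

The entries $d_j$ with $j\notin I$ can be chosen freely, and they determine $d_i=-\sum_{j\notin I}d_j\langle u_i,v_j\rangle$ for $i\in I$. Let $Y_I(x)$ be the set of $y\in(\mathbb C^*)^I$ such that $\prod_{i\in I}y_i^{\langle u,v_i\rangle}=x^u$ for all $u\in M$. It has $\mu$ elements. Write $y^{-a}=\prod_{i\in I}y_i^{-a_i}$.

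The primitive lattice vector along $u_i$ is $w_i=k_iu_i$ for an integer $1\le k_i\le\mu$, and it lies in $\mathcal E$. If $z\in y_iq^{-d_i+\mathbb Z}$, then $z^{k_i}\in x^{w_i}q^{\mathbb Z}$. Since $|1-z^k|\le k\max(1,|z|)^{k-1}|1-z|$, we get

$$|1-z|\ge\frac{\delta(x)}\mu\max(1,|z|).\tag{4}$$

**Proposition 4.1.** *For $x\in U$,*

$$\Phi_I=\frac1{\mu\,(q;q)_\infty^{r-n}}\sum_{y\in Y_I(x)}\ \sum_{d\in A_I}\frac{y^{-a}\,q^{a\cdot d}}{\prod_{j\notin I}(q^{-1};q^{-1})_{d_j}\prod_{i\in I}(y_iq^{-d_i};q)_\infty}.\tag{5}$$

*Proof.* The map $u\mapsto(\langle u,v_i\rangle)_{i\in I}$ embeds $M$ in $\mathbb Z^I$, and averaging over $Y_I(x)$ kills the monomials outside the image. Hence

$$S_{C_I}(x)=\frac1\mu\sum_{y\in Y_I(x)}\frac{y^{-a}}{\prod_{i\in I}(1-y_i)}.\tag{6}$$

Given $m$, let $d\in A_I$ have $d_j=m_j$ for $j\notin I$. Then $v(m)=\sum_{i\in I}(m_i-d_i)v_i$, so

$$q^{a\cdot m}S_{C_I}(xq^{v(m)})=\frac1\mu\sum_{y\in Y_I(x)}\frac{y^{-a}q^{a\cdot d}}{\prod_{i\in I}(1-y_iq^{m_i-d_i})}.$$

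Substitute this into (1). By (4), the resulting series converges absolutely and locally uniformly. Now sum over each $m_i$, $i\in I$, using

$$\sum_{k\ge0}\frac1{(q^{-1};q^{-1})_k\,(1-zq^k)}=\frac{(q;q)_\infty}{(z;q)_\infty}.$$

For $|z|<1$ this identity follows by expanding the geometric series and applying both parts of (3). It holds in general by analytic continuation. $\square$

When $\mu=1$ we have $y_i=x^{u_i}$, which gives (2). Letting $x$ tend to $1$ gives a formula of Riemann–Roch type.

**Corollary 4.2.** *Let $X$ be a smooth complete toric variety with primitive ray generators $v_i$ and invariant divisors $D_i$. For every divisor $D=\sum a_iD_i$,*

$$\sum_{u\in P\cap M}\prod_{i=1}^r\frac1{(q;q)_{\ell_i(u)}}=\sum_{d\in A}q^{a\cdot d}\int_Xe^D\prod_{i=1}^r\frac{D_i}{(q^{-d_i}e^{-D_i};q)_\infty}.$$

*Proof.* The functions $h_k(z)=z/(q^{-k}e^{-z};q)_\infty$ are holomorphic on a disc about $0$ that does not depend on $k\in\mathbb Z$. We have $h_k(0)=0$ for $k<0$, and $h_k(0)^{-1}=(q;q)_\infty(q^{-1};q^{-1})_k$ for $k\ge0$.

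Choose $\lambda\in N$ outside all $w^\perp$, and set $x^u=e^{-s\langle u,\lambda\rangle}$. Let $\Psi_d(s)$ be the integral of $e^D\prod h_{d_i}(D_i)$, taken equivariantly for the circle $\lambda$. At the fixed point of $\sigma_I$, the class $D_i$ restricts to $s\langle u_i,\lambda\rangle$ for $i\in I$, and to $0$ otherwise. By localization [AB84], $q^{a\cdot d}\Psi_d(s)$ is the sum of the terms of (5) indexed by $d$, over all maximal cones $\sigma_I$ of the fan with $d\in A_I$.

Theorem 3.5 now gives $F(x)=\sum_dq^{a\cdot d}\Psi_d(s)$, uniformly on a small circle $|s|=s_0$. Each $\Psi_d$ is holomorphic inside this circle, and $\Psi_d(0)$ is the ordinary integral. Averaging over the circle proves the formula. $\square$

Up to normalization and the substitution $q\mapsto q^{-1}$, the left side is the $q$-oscillatory integral of [MR21]. The right side is the pairing of their $q$-gamma class with the $I$-function.

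## 5. ASYMPTOTICS AND THE LIMIT AT $q=1$

The remaining assertions follow from one estimate, which says that $\Phi_J$ is close to $1_{\sigma_J}(\xi)F$. Write $|q|=e^{-\epsilon}$, and for $\rho\ge0$ put

$$E(x,\rho)=C\,\delta(x)^{-2n}\exp\left(\frac{R^2-\rho^2}{4\kappa\epsilon}+C(\|\xi\|+\epsilon)\right).$$

Here $C$ is a sufficiently large constant depending on the $v_i$, on $a$ and on the norm, but not on $q$ or $x$.

**Proposition 5.1.** *The absolute values of the terms of (5), including the prefactor, have sum at most $E(x,\operatorname{dist}(\xi,\sigma_I))$.*

*Proof.* Put $B=e^{\pi^2/6\epsilon}$. Then $(|q|;|q|)_\infty^{-1}\le B$, since its logarithm is $\sum_{k\ge1}1/\big(k(e^{k\epsilon}-1)\big)$. In particular $|(q;q)_\infty|^{-1}\le B$.

Fix $y$ and $d$. Define $s\in\mathbb R^r$ by $s_j=\epsilon d_j$ for $j\notin I$ and $s_i=\log|y_iq^{-d_i}|$ for $i\in I$, and let $s^+=\max(s,0)$ coordinatewise. For $j\notin I$,

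$$|(q^{-1};q^{-1})_{d_j}|^{-1}\le Be^{-s_j^2/2\epsilon}.$$

For $i\in I$ and $k\ge0$, put $\rho_k=s_i-k\epsilon$. The factor $1-y_iq^{k-d_i}$ has modulus at least $e^{\rho_k^+}(1-e^{-|\rho_k|})$. For the at most two $k$ with $|\rho_k|<\epsilon$, we use (4) instead. Over the other $k$, the product of the $1-e^{-|\rho_k|}$ is at least $(|q|;|q|)_\infty^2$. Since $\sum_k\rho_k^+\ge(s_i^+)^2/2\epsilon$, it follows that

$$|(y_iq^{-d_i};q)_\infty|^{-1}\le(\mu/\delta)^2B^2e^{-(s_i^+)^2/2\epsilon}.\tag{7}$$

Also $|y^{-a}q^{a\cdot d}|=e^{-a\cdot s}$. Leaving aside the factor $1/\mu$, the term indexed by $(y,d)$ therefore has modulus at most

$$(\mu/\delta)^{2n}B^{2r}\exp\big(-a\cdot s-\|s^+\|^2/2\epsilon\big).$$

Now $\sum s_iv_i=-\xi$, and this has two consequences. First,

$$\xi=\sum_{i\in I}(s_i^+-s_i)v_i-\sum_{i=1}^rs_i^+v_i,$$

so $\operatorname{dist}(\xi,\sigma_I)^2\le\kappa\|s^+\|^2$. Second, $s$ is a linear function of $\xi$ and the $s_j=s_j^+$ with $j\notin I$. Hence, for some constant $C'$,

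$$|a\cdot s|\le C'(\|\xi\|+\|s^+\|)\le C'\|\xi\|+2C'^2\epsilon+\|s^+\|^2/8\epsilon .$$

The exponent above is thus at most

$$C'\|\xi\|+2C'^2\epsilon-\frac{\operatorname{dist}(\xi,\sigma_I)^2}{4\kappa\epsilon}-\frac\epsilon8\sum_{j\notin I}d_j^2 .$$

To sum over $d$, use $\sum_{k\ge0}e^{-\epsilon k^2/8}\le1+\sqrt{2\pi/\epsilon}\le4e^{1/2\epsilon}$. The proposition follows because $(\pi^2/3+1/2)r\le4r=R^2/4\kappa$. $\square$

**Theorem 5.2.** *If $\dim\sigma_J=n$ and $x\in U$, then*

$$|\Phi_J(x)-1_{\sigma_J}(\xi)F(x)|\le E\big(x,\operatorname{dist}(\xi,\partial\sigma_J)\big).$$

*Proof.* If $\xi\notin\sigma_J$, write $\Phi_J$ as a sum of terms $\Phi_I$ with $I\subseteq J$ a basis. If $\xi\in\sigma_J$, use Lemma 2.1 and Theorem 3.5 to write $F-\Phi_J$ as a sum of terms $\Phi_I$ whose cones miss the interior of $\sigma_J$. In both cases $\operatorname{dist}(\xi,\sigma_I)\ge\operatorname{dist}(\xi,\partial\sigma_J)$. Apply Proposition 5.1 and enlarge $C$. $\square$

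*Proof of Theorem 3.* The condition $x^w\notin\mathbb R_{>0}$ keeps $\delta(x)$ bounded below for $0<q<1$. So the bound in Theorem 5.2 tends to zero as $\epsilon\to0$. It remains to note that $|(q;q)_{|a|}|\le1$, and that $q$-multinomial coefficients tend to multinomial coefficients. $\square$

The converse of Theorem 3.5 completes the proof of Theorem 1(c).

**Corollary 5.3.** *If $P\cap M\ne\emptyset$ and $\sum c_J\Phi_J=0$, then $\sum c_J1_{\sigma_J}=0$ almost everywhere.*

*Proof.* It suffices to show that $c=\sum c_J1_{\sigma_J}(\nu)$ vanishes for each $\nu\in N\cap\Gamma$ outside the hyperplanes $w^\perp$. For $x\in U$, put $x_k=xq^{k\nu}$. Then $\delta(x_k)=\delta(x)$ and $\xi(x_k)=\xi(x)+k\epsilon\nu$. Theorem 5.2 gives $cF(x_k)=O(e^{-bk^2})$ as $k\to\infty$, for some $b>0$.

Since $\nu$ is interior to $\Gamma$, the function $\langle\cdot,\nu\rangle$ attains a minimum $h$ on $P\cap M$, and does so at finitely many points. By dominated convergence, $q^{-kh}F(x_k)$ tends to the part of $F(x)$ supported on those points. This is a nonzero Laurent polynomial. Choosing $x$ outside its zero set, we conclude that $c=0$. $\square$

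**Example 5.4.** Let $P=\{0\}\subset\mathbb R$, with $v_1=1$, $v_2=-1$ and $a=0$. Put $\theta(x)=(q;q)_\infty(x;q)_\infty(q/x;q)_\infty$. By (5),

$$\theta(x)\,\Phi_{\{1\}}=\sum_{d\ge0}\frac{q^{d(d+1)}x^{-d}}{(q;q)_d}(q^{d+1}/x;q)_\infty=\sum_{k\ge0}(-1)^kq^{k(k+1)/2}x^{-k}.$$

The second equality follows from (3) and the finite $q$-binomial theorem.

Write $x=-e^\lambda$, with $\operatorname{Re}\lambda>0$ and $|\operatorname{Im}\lambda|<\pi$. As $q=e^{-\epsilon}\to1^-$, the right side tends to $x/(1+x)$. The triple product identity and Poisson summation give $|\theta(x)|\asymp\epsilon^{-1/2}e^{\operatorname{Re}(\lambda^2)/2\epsilon}$. So $\Phi_{\{1\}}\to0$ when $\operatorname{Re}\lambda>|\operatorname{Im}\lambda|$, but $|\Phi_{\{1\}}|\to\infty$ when $\operatorname{Re}\lambda<|\operatorname{Im}\lambda|$. Here $R=8$, and Theorem 3 would be false for any radius less than $\pi$.

## 6. THE SUM OVER NEF CLASSES

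In this section $P$ is a smooth polytope with primitive facet normals $v_i$. Let $\Omega_p$ be the part of the right side of (2) indexed by $p$ and $d\in A_p\smallsetminus A_+$. The formula of [AS23] is equivalent to $\sum_p\Omega_p=0$.

The monoid $A_p$ is freely generated by elements $d^{(j)}$, for $j\notin I(p)$, whose nonzero entries are among

$$d^{(j)}_j=1,\qquad d^{(j)}_i=-\langle u_i(p),v_j\rangle\quad(i\in I(p)).$$

The following lemma is essentially the characterization of products of projective spaces by Fujino and Sato [FS09].

**Lemma 6.1.** *We have $A_p=A_+$ for every vertex $p$ if and only if $P$ is a product of dilated standard simplices.*

*Proof.* The condition says that $\langle u_i(p),v_j\rangle\le0$ for all $p$, all $i\in I(p)$ and all $j\notin I(p)$. This holds for products of simplices.

Conversely, assume the condition, and fix $p$ and $i\in I(p)$. The edge in direction $u_i(p)$ ends at a vertex $p'$ with $I(p')=(I(p)\smallsetminus\{i\})\cup\{j\}$ and $u_j(p')=-u_i(p)$. Thus $\langle u_i(p),v_j\rangle=-1$. For any other $k\notin I(p)$, the conditions at $p$ and $p'$ force $\langle u_i(p),v_k\rangle=0$.

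It follows that $v_j=-\sum_{i\in Z_j}v_i$ for a partition $\{Z_j\}_{j\notin I(p)}$ of $I(p)$. In the coordinates $(\ell_i)_{i\in I(p)}$, the polytope is cut out by $\ell_i\ge0$ and $\sum_{i\in Z_j}\ell_i\le\ell_j(p)$, as required. $\square$

*Proof of Theorem 2.* For products of simplices, every $\Omega_p$ is an empty sum. Otherwise choose $p$ with $A_p\ne A_+$. Put $\nu=\sum_{i\in I(p)}v_i$ and $x_k=xq^{k\nu}$, with $x\in U$. For $p'\ne p$, Proposition 5.1 gives $\Omega_{p'}(x_k)=O(e^{-bk^2})$ for some $b>0$.

For $d\in A_p$ we have $a\cdot d=\sum_{j\notin I(p)}d_j\ell_j(p)\ge0$. The factors $1/(x^{u_i(p)}q^{k-d_i};q)_\infty$ are uniformly bounded by (7), and they tend to $1$ as $k\to\infty$. By dominated convergence,

$$\lim_{k\to\infty}x_k^{-p}\sum_{p'}\Omega_{p'}(x_k)=\frac1{(q;q)_\infty^{r-n}}\sum_{d\in A_p\smallsetminus A_+}\ \prod_{j\notin I(p)}\frac{(-1)^{d_j}q^{d_j\ell_j(p)+d_j(d_j+1)/2}}{(q;q)_{d_j}}.$$

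Since $A_+$ is a monoid, each $d$ in this sum has $d_j\ge1$ for some $j$ with $d^{(j)}\notin A_+$. The exponent of $q$ is strictly increasing in each $d_j$. So the terms of lowest order all come from generators $d^{(j)}$, and each has leading coefficient $-1$. The limit is therefore nonzero for all small $q\ne0$, and for these $q$ the function $\sum_p\Omega_p$ is not identically zero.

It remains to consider the formal identity. Let $x$ range over a small open set on whose closure all $x^w\neq1$. Then $\delta(x)$ stays bounded below as $q\to0$. By (7), the series in (2) converge uniformly near $q=0$, and their Taylor series are their expansions in $\mathbb Q(x)[[q]]$. A formal identity would thus give an analytic one for small $q$ on this open set. It would extend to all of $U$ by connectedness, which we have just excluded. $\square$

**Example 6.2.** Let $P$ be the hexagon with vertices $(0,0)$, $(1,0)$, $(2,1)$, $(2,2)$, $(1,2)$, $(0,1)$. It is smooth and radially symmetric. All $\ell_i$ equal $1$ at its center, so the term of (2) indexed by $d$ has $q$-order

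$$\sum_i d_i+\sum_{d_i>0}\frac{d_i(d_i+1)}2.$$

For $d\ne0$ this is at least $4$, except for the six relations $v_{i-1}-v_i+v_{i+1}=0$, which have order $3$ and lie outside $A_+$. Each of these contributes $q^3x^{p-w}/(1-x^w)+O(q^4)$ at each end $p$ of the corresponding edge $[p,p+w]$. Hence

$$\sum_p\Omega_p=q^3\sum_{\text{edges }[p,\,p+w]}\big(x^{p-w}+x^p+x^{p+w}+x^{p+2w}\big)+O(q^4).$$

At $x=1$ we have $F=7+30q+93q^2+224q^3+\cdots$, while the sum over $A_+$ begins $7+30q+93q^2+200q^3$.

**Remark 6.3.** The discrepancy originates in the list of fixed points in [AS23, Proposition 4.2]. For any $d\in A_p$, the quasimap with $f_j(t)=t^{d_j}$ for $j\notin I(p)$ and $f_i=0$ for $i\in I(p)$ is fixed by the torus and by loop rotation. This does not require $d_i\ge0$ for $i\in I(p)$.

## 7. A SECOND PARAMETER

We end by attaching a parameter $t_i$ to each inequality. Define

$$\Phi^t(Q)=\prod_{i=1}^r\frac{(t_i;q)_\infty}{(q;q)_\infty}\sum_{m\in\mathbb Z^r_{\ge0}}\left(\prod_{i=1}^r\prod_{k=1}^{m_i}\frac{t_i-q^k}{1-q^k}\right)q^{a\cdot m}S_Q(xq^{v(m)}).$$

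**Theorem 7.1.** *If $P$ is a nonempty polytope, $x\in U$, and all $|t_i|<1$, then*

$$\sum_{u\in P\cap M}x^u\prod_{i=1}^r\frac{(t_i;q)_{\ell_i(u)}}{(q;q)_{\ell_i(u)}}=\sum_p\Phi^t(C_{I(p)}).$$

*For sufficiently small $t$, the normal fan may be replaced by any subdivision of $N_{\mathbb R}$.*

*Proof.* The $q$-binomial theorem [GR04, §1.3] gives

$$\sum_{m\ge0}z^m\prod_{k=1}^m\frac{t-q^k}{1-q^k}=\frac{(qz;q)_\infty}{(tz;q)_\infty}\qquad(|tz|<1),$$

and the $m$-th coefficient is $O(\rho^m)$ for every $\rho>|t|$. The proof of Theorem 3.5 involves finitely many polyhedra, and finitely many values of $k$ in Lemma 3.3. For small $t$, it therefore goes through with this identity in place of the first part of (3). This proves both assertions for small $t$.

Now subdivide $\sigma_{I(p)}$ using bases $I\subseteq I(p)$. For $J\subseteq I(p)$ we have $C_J=p+\sigma_J^\vee$. So Lemma 2.2, applied to $\{v_i\}_{i\in I(p)}$, gives $S_{C_{I(p)}}=\sum_IS_{C_I}$. By (4) and (6),

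$$|q^{a\cdot m}S_{C_I}(xq^{v(m)})|\le(\mu/\delta)^n\,e^{-\langle p,\xi\rangle}\,|q|^{\sum m_i\ell_i(p)},$$

which is bounded in $m$. Each $\Phi^t(C_{I(p)})$ is therefore holomorphic on the polydisc $|t_i|<1$, and the identity extends there. $\square$

Setting $t_i=0$ recovers Theorem 1(a), and setting $t_i=q$ gives Brion's formula. For $t_i=q^{k_i+1}$ with integers $k_i\ge0$, the weights are products of $q$-binomial coefficients and the sums over $m$ are finite.
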